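# Relevant Orthogonal Moments for Conditional Moment Restrictions: A Trichotomy and an Order Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debiased inference with Conditional Moment Restrictions (CMRs) requires instruments that are orthogonal to the nuisance functions and relevant for the parameter of interest. The known criteria for their existence are range conditions on an operator that depends on the unknown distribution. This paper shows that, generically, existence is decided by the specification alone. We consider systems of CMRs that are linear in finitely many unknown functions, with arbitrary conditioning sets and arbitrary affine restrictions on the regressors. Every such system belongs to exactly one of three classes. Relevant orthogonal instruments exist on an open dense set of designs; or the parameter is unidentified on an open dense set; or it is generically identified but admits no $\sqrt n$ inference. The reason is that, for generic designs, all orthogonal instruments come from a canonical subsystem that is well posed. When restrictions do not link equations, a finite count of moments and parameters determines the class. This count extends the classical order condition to unknown functions, and it is necessary and sufficient. In the first class we construct the instruments and obtain locally uniform $\sqrt n$ inference without completeness or source conditions.

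**Keywords:** Conditional Moment Restrictions; Debiased Inference; Order Condition.

***JEL classification:*** C14; C31; C36.

## 1. Introduction

Many econometric models consist of several CMRs, each with its own conditioning variables, that share finite dimensional parameters and unknown functions. Partially linear instrumental variable (IV) models, sequential regressions, missing data models and proximal causal models are examples. When the functions are estimated by machine learning, inference on a finite dimensional parameter is usually based on an orthogonal moment (Chernozhukov et al., 2018, 2022).

Argañaraz and Escanciano (2024) characterize these moments. They are generated by orthogonal instruments (OR-IVs), and they are informative only if the instrument is also relevant (an ORR-IV). Their criteria for existence and relevance, like the criterion of Chen and Santos (2018) for local overidentification, concern the range of an operator at the true distribution. A researcher who has written down a model therefore cannot tell from them whether it can be debiased. For linear simultaneous equations the corresponding question was settled by the order and rank conditions (Koopmans, Rubin and Leipnik, 1950; Fisher, 1966).

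This paper answers the question for systems that are linear in the unknown functions. We prove a trichotomy: each specification is *regular*, *unidentified* or *irregular*, according to what happens at a generic distribution. The main step is a structure theorem. Generically, all OR-IVs lie in a subsystem, the *core*, which does not depend on the distribution and whose operator has closed range. Hence an ORR-IV that depends on solving an ill-posed equation is a fragile phenomenon. If ORR-IVs exist throughout some open set of distributions, they can generically be computed from a well-posed equation.

Well-posedness can be read off from discretizations. Cut each variable into cells and compute the generic rank of the resulting matrix. A subsystem is generically well posed if this rank is eventually a polynomial in the numbers of cells. When restrictions do not link equations, this gives an explicit order condition: some group of equations involving the parameter must have enough moments for its unknowns, *whatever the relative fineness of the grids*.

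Our results differ from earlier work on ill-posed CMRs, which mostly treats one equation and its adjoint. Severini and Tripathi (2012) relate $\sqrt n$ estimability of nonparametric IV functionals to a range condition. Bennett et al. (2022) obtain inference under a strengthening of it. Smucler, Robins and Rotnitzky (2025) and Graham and Rotnitzky (2026) show that, in that setting, the existence of an orthogonal moment does not ensure globally or locally uniform inference. Andrews (2017) and Chen et al. (2014) show that completeness is generic, while Canay, Santos and Shaikh (2013) show that it is not testable. Argañaraz (2025) proposes an automatic estimator of OR-IVs for general CMRs. We instead classify specifications, with any number of equations and functions. To our knowledge, neither the trichotomy nor the order condition has appeared before.

Several tools are borrowed. The use of step-function designs follows Canay, Santos and Shaikh (2013). The core is an infinite dimensional analogue of the overdetermined block of Dulmage and Mendelsohn (1958), and the counting argument uses the theorem of Rado (1942). Studying an operator by freezing subsets of coordinates is familiar from the spectral theory of $N$-body operators. Given the structure theorem, our statistical arguments are the standard ones.

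Section 2 describes the setting, and Section 3 states the trichotomy and the structure theorem. Section 4 gives the order condition and examples. Section 5 treats estimation, and Section 6 concludes. Proofs are in the Appendix.

**Notation:** Let $[d]=\{1,\dots,d\}$, and let $v_C$ be the subvector of $v$ indexed by $C\subseteq[d]$. All $L^2$ spaces use Lebesgue measure, and $P_X$ is the orthogonal projection onto $X$. A *resolution* $N=(N_1,\dots,N_d)$ is a vector of powers of two, and $N^C=\prod_{i\in C}N_i$. "Large $N$" means that every coordinate is large. A step function at resolution $N$ is constant on the cells obtained by cutting coordinate $i$ into $N_i$ equal intervals. We write $X[N]$ for the set of such functions in $X$. A set is *meagre* if it is a countable union of nowhere dense sets, and *residual* if its complement is meagre.

## 2. General Setting

We observe independent copies of $(Y,D,V)$. The vector $V\in[0,1)^d$ has a density $p$ that is bounded and bounded away from zero. The outcome $Y$ is in $\mathbb R^J$, and $D$ is a bounded $J\times(K+1)$ matrix. The model is

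$$
\mathbb E\Big[Y_j-\sum_{k=0}^K D_{jk}\,\lambda_k(V_{A_k})\ \Big|\ V_{S_j}\Big]=0,\qquad j=1,\dots,J. \tag{2.1}
$$

The sets $S_j,A_k\subseteq[d]$ are known and arbitrary. The $\lambda_k$ are unknown and square integrable. An empty $A_k$ gives a scalar parameter, and an empty $S_j$ gives an unconditional moment. The parameter of interest is $\theta=\lambda_0$, with $A_0=\emptyset$.

The matrix $D$ lies in a known affine space $\mathbb A$, whose linear span is $\mathcal L$. This allows exclusion restrictions, known coefficients and cross-equation restrictions. A weighted average of the unknown functions is handled by adding an unconditional equation that defines it. Variables with finite support are handled by splitting equations and functions according to their values. The *specification* consists of $(S_j)$, $(A_k)$ and $\mathcal L$.

Let $G$ be the space of instruments $\kappa=(\kappa_j(v_{S_j}))_j$, and let $H$ be the space of directions $h=(h_k(v_{A_k}))_k$. Both are closed subspaces of vector-valued $L^2([0,1)^d)$. Let $H^0=\{h\in H:h_0=0\}$, and let $e_0\in H$ be the constant function $(1,0,\dots,0)'$. Define the *design* and its operator by

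$$
f(v)=p(v)\,\mathbb E[D\mid V=v]\in\mathcal L,\qquad T_fh=P_G(fh).
$$

Then $\langle\kappa,T_fh\rangle=\mathbb E[\kappa(V)'Dh(V)]$.

Following Argañaraz and Escanciano (2024), $\kappa\in G$ is an *OR-IV* if $\kappa\perp T_fH^0$. It is an *ORR-IV* if, in addition, $\langle\kappa,T_fe_0\rangle\ne0$. Thus an ORR-IV exists if and only if, for some $c<\infty$,

$$
|h_0|\le c\,\|T_fh\|\quad\text{for all }h\in H. \tag{2.2}
$$

The parameter is *identified* if $T_fh=0$ implies $h_0=0$.

Let $\mathcal F$ be the closure of the $\mathcal L$-valued step functions in the supremum norm, with the operator norm on matrices. It is a Banach space that contains all designs continuous on $[0,1]^d$, and $\|T_f\|\le\|f\|_\infty$. Positive multiples of the designs in $\mathcal F$ that arise from distributions form an open subset of $\mathcal F$. The properties above are scale invariant, so generic statements about $\mathcal F$ apply to these designs.

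## 3. Existence and Relevance of Orthogonal Moments

**Theorem 1.** *For every specification, exactly one of the following holds.*

- **(R)** *Regular: an ORR-IV exists on an open dense subset of $\mathcal F$.*
- **(U)** *Unidentified: $\theta$ is not identified on an open dense subset of $\mathcal F$.*
- **(I)** *Irregular: on a residual subset of $\mathcal F$, $\theta$ is identified and no ORR-IV exists.*

*In case (R), ORR-IVs also exist on a nonempty open subset of the continuous designs. In cases (U) and (I), the continuous designs with an ORR-IV form a meagre subset of the continuous designs.*

The last part shows that the distinction between (R) and the other cases is not produced by discontinuous designs.

To say which case occurs, we need a notion of subsystem. Let $\mathcal U_C$ consist of the functions of $v_C$ with mean zero in each coordinate of $C$, and let $\mathcal U_\emptyset$ be the constants. These are the spaces of the Hoeffding decomposition. A space of vector-valued functions is *hierarchical* if it has the form

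$$
X=\bigoplus_{C\subseteq[d]}X_C\otimes\mathcal U_C ,
$$

where the $X_C$ are Euclidean subspaces with $X_C\subseteq X_B$ whenever $B\subseteq C$. Equivalently, $X=\sum_CX_C\otimes L^2(v_C)$. The spaces $G$, $H$ and $H^0$ are hierarchical.

For hierarchical $G'$ and $H'$, the *generic rank* $r_{G',H'}(N)$ is the largest rank of $P_{G'}T_f:H'[N]\to G'[N]$ over step designs at resolution $N$. The pair has *polynomial rank* if $r_{G',H'}$ agrees with one polynomial for all large $N$. For example, the nuisance operator of $\mathbb E[Y-\eta(X)\mid X,W]=0$ has generic rank $N_X$. That of $\mathbb E[Y-\eta(X)\mid W]=0$ has generic rank $\min(N_X,N_W)$, which is not a polynomial.

Call a hierarchical $G'\subseteq G$ a *certificate* if $(G',H^0)$ has polynomial rank and

$$
r_{G',H}(N)=r_{G',H^0}(N)+1\quad\text{for all large }N.
$$

Given $G'$, let $k_f$ be the residual from projecting $P_{G'}T_fe_0$ on the closure of $P_{G'}T_fH^0$. When $k_f\neq0$, put

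$$
\kappa(f)=k_f/\|k_f\|^2. \tag{3.1}
$$

This is an ORR-IV, and $T_f^*\kappa(f)=e_0$.

**Theorem 2.**

*(i) There is a smallest closed subspace $G^*\subseteq G$, the core, that contains all OR-IVs for a residual set of designs. It is hierarchical, and $(G^*,H^0)$ has polynomial rank.*

*(ii) Case (R) holds if and only if a certificate exists. In that case $G^*$ is a certificate.*

*(iii) For each certificate $G'$ there is an open dense set $\mathcal S\subseteq\mathcal F$ on which $P_{G'}T_fH^0$ is closed, $k_f\ne0$, and $f\mapsto\kappa(f)$ is real analytic. Every ball centered at a constant design contains a $C^\infty$ design in $\mathcal S$.*

The theorem does not require the nuisance functions to be identified or the full system to be well posed. It says that the ill-posed part of a system generically supplies no orthogonal instruments.

## 4. An Order Condition

### 4.1 Counting moments and parameters

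The criterion becomes a finite count when restrictions do not link equations.

**Assumption 1.** *One of the following holds.*

*(i) $\mathcal L=\mathcal L_1\times\dots\times\mathcal L_J$, where each $\mathcal L_j$ is a linear space of rows.*

*(ii) $\mathbb A=\mathbb A_1\times\dots\times\mathbb A_J$. For all $j$ but at most one, $\mathbb A_j$ contains a row $a_j$ that vanishes outside the columns $k$ with $A_k\subseteq S_j$. In this case put $\mathcal L_j=\operatorname{span}\mathbb A_j$.*

Part (i) covers every single-equation model. Part (ii) allows known coefficients on exogenous functions in all equations, and on endogenous functions in one equation.

For a set $R$ of equations, let $\mathcal L_R=\sum_{j\in R}\mathcal L_j$. Let $t_R(C)$ be the dimension of the projection of $\mathcal L_R$ onto the columns $k$ with $A_k\supseteq C$. Define

$$
m_R(N)=\sum_{j\in R}N^{S_j},\qquad q_R(N)=\sum_{C\subseteq[d]}t_R(C)\prod_{i\in C}(N_i-1).
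$$

At resolution $N$, these are the number of moments in $R$ and the number of free parameters that appear in $R$. Let $q_R^0=q_R-\mathbf 1\{e_0'\in\mathcal L_R\}$ be the count with $\theta$ held fixed. With exclusion restrictions only, $q_R$ is the sum of $N^{A_k}$ over the functions that appear in $R$.

**Theorem 3.** *Let Assumption 1 hold.*

*(a) Case (R) holds if and only if some set $R$ of equations satisfies $e_0'\in\mathcal L_R$ and*

$$
q_R(N)-q_Q(N)\le m_{R\setminus Q}(N)\quad\text{for all }Q\subseteq R\text{ and all large }N. \tag{4.1}
$$

*(b) Case (U) holds if and only if some set $Q$ of equations satisfies $e_0'\notin\mathcal L_Q$ and*

$$
q^0_R(N)-q^0_Q(N)\ge m_{R\setminus Q}(N)\quad\text{for all }R\supseteq Q\text{ and all large }N. \tag{4.2}
$$

*(c) Otherwise case (I) holds.*

Condition (4.1) says that every group of equations in $R$ has at least as many moments as there are parameters appearing, within $R$, only in that group.

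Both conditions are finite checks. Each inequality involves a polynomial of degree at most one in every variable. Such a polynomial is nonnegative for all large $N$ exactly when each of its monomials that is maximal under inclusion has a positive coefficient.

### 4.2 Which models are regular?

For one equation, Theorem 3 gives the following classification.

**Proposition 4.** *Let $J=1$ and $S=S_1\neq\emptyset$. Suppose that $e_0'\in\mathcal L$ and that no column of $\mathcal L$ is identically zero. Then (R) holds if and only if $A_k\subsetneq S$ for every $k\geq 1$, and (U) holds if and only if $A_k\supseteq S$ for some $k\geq1$.*

The partially linear IV model $\mathbb E[Y-\theta D-\phi(X)\mid Z_1,X]=0$ of Argañaraz and Escanciano (2024) is therefore regular. With binary $Z_1$ it splits into two equations, and the count is $1+N_X\le2N_X$. By contrast, $\mathbb E[Y-\theta D-\phi(X)\mid W]=0$ is irregular when $X$ and $W$ are continuous and share no coordinates. This is so however many instruments $W$ contains.

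Systems can be regular although no single equation suffices. Consider

$$
\mathbb E[Y_1-D_1\eta_1(X,U)-D_2\eta_2(X)\mid X,U]=0,\qquad
\mathbb E[Y_2-\theta D_0-D_3\eta_1(X,U)\mid X,W]=0 .
$$

The first equation does not separate $\eta_1$ from $\eta_2$, and $\eta_1$ is endogenous in the second. For $R=\{1,2\}$, condition (4.1) reads

$$
N_X+1\le N_XN_W,\qquad 1\le N_XN_W,\qquad N_X\le N_XN_U .
$$

So the system is regular. If the second equation conditions on $W$ only, the first inequality becomes $N_X+1\le N_W$, and the system is irregular.

Finally, cross-equation restrictions can matter. Suppose $\mathbb E[Y-\eta(X)\mid W]=0$. If $\theta=\mathbb E[D\eta(X)]$ with an unrestricted weight $D$, Theorem 3 gives (I). If $\theta=\mathbb E[\eta(X)]$, Assumption 1 fails and Theorem 2 is needed. The constant instrument $(1,1)'$ then spans a certificate, reflecting that $\theta=\mathbb E[Y]$.

## 5. Estimation

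Suppose (R) holds, and fix a certificate $G'$. Under Assumption 1(i) we can take all instruments of the equations $R$ in (4.1). Let $y(v)=p(v)\mathbb E[Y\mid V=v]$, so that (2.1) reads $T_f\lambda=P_Gy$. Let $B$ be a known bound on $\|\lambda\|_\infty$. Split the sample into halves $I_1$ and $I_2$.

**Step 1:** Using the observations outside $I_\ell$, compute estimators $\hat f_\ell\in\mathcal F$ and $\hat y_\ell$ by any method.

**Step 2:** Let $\hat\lambda_\ell$ minimize $\|P_{G'}(\hat f_\ell\lambda-\hat y_\ell)\|$, to within $1/n$, over $\lambda\in H$ with $\|\lambda\|_\infty\le B$. Let $\hat\kappa_\ell=\kappa(\hat f_\ell)$ as in (3.1), or zero if this is undefined.

**Step 3:** For $i\in I_\ell$ put $\hat g_i=\hat\kappa_\ell(V_i)'(Y_i-D_i\hat\lambda_\ell(V_i))$. Compute

$$
\hat\theta=\frac1n\sum_\ell\sum_{i\in I_\ell}(\hat\lambda_{\ell,0}+\hat g_i),\qquad \hat\sigma^2=\frac1n\sum_i\hat g_i^2 .
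$$

To express local uniformity, we let the distribution and the parameters depend on $n$.

**Assumption 2.** *(i) The model holds with parameters $\lambda_n$ and designs $f_n\in\mathcal F$, and $f_n\to f\in\mathcal S$.*

*(ii) $\|\lambda_n\|_\infty\le B$, and $p_n$, $|D|$ and $\mathbb E[|Y|^4\mid V]$ are uniformly bounded.*

*(iii) For each $\ell$, the errors $a_n=\|\hat f_\ell-f_n\|_\infty$ and $b_n=\|\hat y_\ell-y_n\|$ are $o_p(1)$, and $a_n(a_n+b_n)=o_p(n^{-1/2})$.*

Standard series estimators satisfy (iii) when $f_n$ and $y_n$ are bounded in a Hölder class of order greater than $d/2$.

**Theorem 5.** *(a) In case (R), let Assumption 2 hold. Put $g_i=\kappa(f_n)(V_i)'(Y_i-D_i\lambda_n(V_i))$ and $\sigma_n^2=\mathbb Eg_i^2$. Then $\sigma_n^2$ is bounded, $\hat\sigma^2-\sigma_n^2=o_p(1)$, and*

$$
\sqrt n(\hat\theta-\theta_n)=n^{-1/2}\sum_ig_i+o_p(1).
$$

*If $\liminf\sigma_n>0$, then $\sqrt n(\hat\theta-\theta_n)/\hat\sigma\to_dN(0,1)$.*

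*(b) In cases (U) and (I), the following holds for every design in a residual set, and for every continuous design outside a meagre set of continuous designs. Fix a law of $(D,V)$ with that design, and a bounded $\lambda$. For $h\in H$ let $\mathbb P_h$ be the law under which*

$$
Y_j=(D\lambda(V))_j+\mathbb E[(Dh(V))_j\mid V_{S_j}]+\varepsilon_j,
$$

*with $\varepsilon$ an independent standard normal vector. Then $\lambda+h$ satisfies (2.1) under $\mathbb P_h$. Fix any $s$ and $\delta>0$. If confidence sets $CS_n$ cover $\theta+h_0$ with asymptotic probability at least $1-\alpha$, uniformly over $\|h\|_{C^s}\le\delta$, then*

$$
\liminf_n\mathbb P_0\big(\sqrt n\operatorname{diam}CS_n\ge c\big)\ge1-2\alpha\quad\text{for every }c.
$$

Part (b) applies even when the design is known. Thus (R) is exactly the case in which $\sqrt n$ inference is generically possible.

## 6. Final Remarks

For linear systems of CMRs, the generic availability of debiased inference is a property of the specification. It holds exactly when a well-posed subsystem determines the parameter. Under Assumption 1 this can be checked by counting, before seeing any data.

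The results have three limitations. First, the residuals are linear, and each function is evaluated at one list of arguments. Second, genericity refers to the supremum norm. An irregular model can have ORR-IVs at special designs, which are the ones singled out by source conditions, and we make no claim about finer topologies. Third, Theorems 1 and 2 allow arbitrary cross-equation restrictions, but we have not bounded the resolution from which the rank is polynomial. We therefore obtain a finite test only under Assumption 1.

# Appendix

## A. Proofs of Main Results

In Lemmas 6–8, $(G,H)$ is an arbitrary pair of hierarchical spaces, $T_fh=P_G(fh)$, and $r=r_{G,H}$. The *cokernel* is $\ker T_f^*$. For a step design $f$, $r_f(M)$ is the rank of $T_f$ on $H[M]$.

For $C\subseteq[d]$ and hierarchical $X$, define a hierarchical space in the remaining variables by

$$
X^C=\bigoplus_{B\subseteq[d]\setminus C}X_{C\cup B}\otimes\mathcal U_B .
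$$

The definitions give

$$
L^2(v_C)\otimes X^C\subseteq X,\qquad P_X(u\otimes\psi)=u\otimes P_{X^C}\psi\quad\text{for }u\in\mathcal U_C. \tag{A.1}
$$

The pair $(G^C,H^C)$ is *level $C$*. Its designs $s$ are functions of the remaining variables, its operators are $T_s^C$, and its generic rank is $r^C$. Level $\emptyset$ is the original pair.

A design $f$ at resolution $N$ is *typical* if, for every $C$ and every cell $a$ of $v_C$, the slice $f(a,\cdot)$ has rank $r^C(N)$ at level $C$. Typical designs form the complement of a proper algebraic set. Slices of typical designs are typical for their levels.

We use one algebraic fact repeatedly. Let $\Omega_M$ be the open dense set of designs at resolution $M$ with rank $r(M)$. By Cramer's rule, the projections onto the kernel and range of $T_f|_{H[M]}$ are rational functions of $f\in\Omega_M$. Hence:

> **(F)** A polynomial expression in $f$ and these projections either vanishes on all of $\Omega_M$ or is nonzero on an open dense subset.

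**Lemma 6.** *(i) Let $f$ be a design at resolution $N$. Then $T_f$ has closed range, and step functions are dense in its kernel and cokernel. For $M\ge N$,*

$$
r_f(M)\le\pi_N(M):=\sum_Cr^C(N)\prod_{i\in C}(M_i-N_i),
$$

*with equality if $f$ is typical.*

*(ii) If $r$ is a polynomial for $N\ge N_0$, then $\pi_N=r$ for every $N\ge N_0$.*

**Proof of Lemma 6:** Let $\Pi_i$ average over the $N_i$ cells of coordinate $i$. Put $\Delta_C=\prod_{i\in C}(1-\Pi_i)\prod_{i\notin C}\Pi_i$. These projections sum to the identity and commute with $P_G$, $P_H$ and multiplication by $f$.

For a cell $a$ of $v_C$, let $\mathcal U(a)\subseteq\mathcal U_C$ consist of the functions supported on $a$. Then $\Delta_CH=\bigoplus_a\mathcal U(a)\otimes H^C[N]$, and similarly for $G$. By (A.1),

$$
T_f=\bigoplus_C\bigoplus_a I_{\mathcal U(a)}\otimes T^C_{f(a,\cdot)}\big|_{H^C[N]}. \tag{A.2}
$$

This involves finitely many matrices, and $\dim\mathcal U(a)[M]=\prod_{i\in C}(M_i/N_i-1)$. Part (i) follows.

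For (ii), let $N_i\to\infty$ for $i\in C$, with the other coordinates fixed. The subspace $\mathbb R^{N^C}\otimes H^C[N]$ has codimension $o(N^C)$ in $H[N]$, and similarly for $G$. The compression of $T_f$ to these subspaces is block diagonal, with freely varying blocks $T^C_{f(a,\cdot)}$. Hence $r(N)/N^C\to r^C(N)$.

Since $r(N)=O(N^{[d]})$, the polynomial $r$ has degree at most one in each variable. So $r^C$ is its mixed partial derivative in the variables $C$, and $\pi_N$ is its Taylor expansion at $N$. $\blacksquare$

For a pair with polynomial rank, "typical" will mean typical at a resolution $N\ge N_0$. Such designs are dense in $\mathcal F$, and they satisfy $r_f(M)=r(M)$ for all $M\ge N$.

**Lemma 7.** *Let $f_0$ be a step design with $r_{f_0}(M)=r(M)$ for all large $M$. Suppose the nonzero singular values of $T_{f_0}$ are at least $\gamma>0$. On the ball $\|f-f_0\|_\infty<\gamma/2$, the range of $T_f$ is closed, and the projections onto its range and kernel are real analytic in $f$. Each $e$ in the range has a preimage of norm at most $2\|e\|/\gamma$.*

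**Proof of Lemma 7:** Let $H_1=(\ker T_{f_0})^\perp$ and $B_f=T_f|_{H_1}$. On the ball, $B_f$ is bounded below by $\gamma/2$. So the projection onto its range, $\Pi_f=B_f(B_f^*B_f)^{-1}B_f^*$, is analytic.

Let $f$ be a step design in the ball, and let $M$ be large. The space $T_f(H_1[M])$ has dimension $r(M)$, which is the largest possible. It therefore equals $T_f(H[M])$, so $(I-\Pi_f)T_f=0$ on step functions. By continuity this holds on $H$ and throughout the ball. Hence $T_f$ and $B_f$ have the same range. For the kernel, apply the same argument to the transposed pair. $\blacksquare$

The next lemma is the main step.

**Lemma 8.** *There is a smallest closed subspace $G^*\subseteq G$ containing the cokernel for a residual set of designs. Any $e\in G$ that is orthogonal to the cokernel for a dense set of designs is orthogonal to $G^*$. The space $G^*$ is hierarchical, and $(G^*,H)$ has polynomial rank.*

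**Proof of Lemma 8:**

*Step 1: existence.* The map $f\mapsto\inf_h\|e-T_fh\|$ is upper semicontinuous. So the set of designs for which $e$ is orthogonal to the cokernel is a countable intersection of open sets. It is residual if it is dense.

Let $\mathcal E$ be the set of $e$ for which it is residual. Then $\mathcal E$ is a closed subspace. By separability, one residual set serves all $e\in\mathcal E$. The first two claims hold with $G^*=G\ominus\mathcal E$.

*Step 2: $G^*$ is hierarchical.* Let each $\sigma_i$ be a bijection of $[0,1)$ that maps the intervals of one finite dyadic partition affinely onto those of another. Put $\sigma=(\sigma_1,\dots,\sigma_d)$. Composition with $\sigma$ preserves $G$ and $H$. The map $f\mapsto(f\circ\sigma)\prod_i\sigma_i'$ is a homeomorphism of $\mathcal F$. By a change of variables, it replaces the cokernel by its composition with $\sigma$. Minimality shows that $G^*$ is invariant under composition with $\sigma$.

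Averaging over any dyadic partition of one coordinate is a strong limit of averages of permutations of cells, so it preserves $G^*$. Hence $G^*$ splits along the Hoeffding decomposition, and step functions are dense in each component.

The space $\mathcal U_C[M]$ is a tensor product of standard representations of symmetric groups. It is therefore absolutely irreducible under permutations of cells. Thus component $C$ of $G^*$ has the form $G_C^*\otimes\mathcal U_C$.

Finally, let $z\in G_C^*$ and $i\in C$. Choose a mean-zero step function $u_i$ and a map $\sigma_i$ with $\int u_i\circ\sigma_i\neq0$. Take an element $z\otimes u_i\otimes u$ of $G^*$, with $0\ne u\in\mathcal U_{C\setminus\{i\}}$. Composing it with $\sigma_i$ and integrating out $v_i$ shows that $z\in G^*_{C\setminus\{i\}}$.

*Step 3: reduction.* The pair $(G^*,H)$ has the same cokernel as $(G,H)$ on a residual set. We may therefore assume $G=G^*$. Then

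$$
\text{no nonzero }e\in G\text{ lies in the range of }T_f\text{ for a dense set of }f. \tag{A.3}
$$

We prove two statements by downward induction on $C$.

- **(P$_C$)** Level $C$ has polynomial rank.
- **(L$_C$)** For typical $s$ at level $C$, all $\varphi\in\ker T^C_s$ and all $u\in L^2(v_C)$, we have $P_G(u\otimes s\varphi)=0$.

Statement (P$_{[d]}$) is trivial, and (P$_\emptyset$) is our goal.

*Step 4: for $C\ne\emptyset$, (P$_C$) implies (L$_C$).* By density we may take $u$ and $\varphi$ to be step functions. Put $\psi=s\varphi$. Fix any step design $f$ and $\epsilon>0$. Let $M$ be finer than the resolutions of $f,s,\varphi$ and $u$. By (P$_C$) and Lemma 6, $s$ belongs to the set $\Omega_M$ of level $C$.

Fix a cell $a$ of $v_C$. Consider the products $s'\varphi'$ with

$$
s'\in\Omega_M,\qquad\|s'-f(a,\cdot)\|_\infty<\epsilon,\qquad\varphi'\in\ker T_{s'}^C\cap H^C[M].
$$

By (F), a linear functional that vanishes on all these products also vanishes on $\psi$. So $\psi$ lies in their span:

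$$
\psi=\sum_{l=0}^{L-1}s_{a,l}\,\varphi_{a,l},\qquad T^C_{s_{a,l}}\varphi_{a,l}=0,\qquad\|s_{a,l}-f(a,\cdot)\|_\infty<\epsilon .
$$

By adding zero terms, we may take $L$ to be a power of two that is common to all cells.

Cut each side of $a$ into $L$ equal parts. Give the subcell $(b_i)_{i\in C}$ the color $l=\sum_ib_i\bmod L$. On subcells of color $l$, define

$$
\tilde f=s_{a,l},\qquad h=L\,u(a)\,\varphi_{a,l}.
$$

Then $\|\tilde f-f\|_\infty<\epsilon$, and $h\in H$ by (A.1).

Along any coordinate in $C$, each color occurs exactly once within $a$. Therefore $w=\tilde fh-u\otimes\psi$ has mean zero in each coordinate of $C$. By (A.1), $P_Gw$ is obtained by applying $P_{G^C}$ to each slice of $w$. This gives zero, because $P_{G^C}(s_{a,l}\varphi_{a,l})=0$ and $P_{G^C}\psi=0$. Thus

$$
T_{\tilde f}h=P_G(u\otimes\psi).
$$

The right side does not depend on $f$ or $\epsilon$. By (A.3), it is zero.

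*Step 5: (P$_B$) and (L$_B$) for all $B\supsetneq C$ imply (P$_C$).* For $i\notin C$, apply (L$_{C\cup\{i\}}$) to $u=u_C\otimes u_i$ with $0\ne u_C\in\mathcal U_C$. By (A.1), this gives $P_{G^C}(u_i\otimes s\varphi)=0$ for all $u_i\in L^2(v_i)$. So the hypotheses we need hold inside level $C$, and we may write the argument for $C=\emptyset$.

Choose $N$ beyond the thresholds of all nonempty levels. Let $f$ be typical at resolution $N$, and let $M\ge N$. For a design $g$ at resolution $M$, define

$$
K_i(g)=\big\{h\in\mathbb R^{M_i}\otimes H^{\{i\}}[M]:\ T^{\{i\}}_{g(a,\cdot)}h(a,\cdot)=0\text{ for each cell }a\text{ of }v_i\big\}.
$$

If $g$ is typical, then (L$_{\{i\}}$) gives $K_i(g)\subseteq\ker T_g$.

By (P$_{\{i\}}$) and Lemma 6, the slices of $f$ in coordinate $i$ have rank $r^{\{i\}}(M)$, as do those of a typical $g$. Hence $K_i(g)\to K_i(f)$ as typical $g\to f$. The dimension of a sum of subspaces is lower semicontinuous, so

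$$
\dim H[M]-r(M)\ge\dim\sum_iK_i(f).
$$

Now consider a summand of $\ker T_f\cap H[M]$ in (A.2), indexed by a nonempty set $B$. For $i\in B$ it lies in $K_i(f)$, by (A.2) applied at level $\{i\}$. The remaining summand lies in $H[N]$. So the right side is at least $\dim H[M]-\pi_N(M)-\dim H[N]$. We have shown

$$
0\le r(M)-\pi_N(M)\le\dim H[N]\quad\text{for all }M\ge N.
$$

Let the integer $r-\pi_N$ attain its maximum $c$ at $N'\ge N$. For $M\ge N'$, Lemma 6(i) gives

$$
\pi_N(M)\le\pi_{N'}(M)\le r(M)\le\pi_N(M)+c .
$$

The polynomial $\pi_{N'}-\pi_N$ is thus bounded on $\{M\ge N'\}$, and hence constant. Its value at $N'$ is $c$. Therefore $r=\pi_N+c$ for all $M\ge N'$. $\blacksquare$

We now return to the spaces $G$, $H$ and $H^0$ of Section 2.

**Proof of Theorem 2:** The OR-IVs are the cokernel of the pair $(G,H^0)$. So (i) is Lemma 8.

Let $(G',H^0)$ have polynomial rank. Let $\mathcal O$ be the union of all the balls given by Lemma 7 for this pair. It is open and dense, and $k_f$ is analytic on it. At a typical design, $k_f$ can be computed at any resolution at least as fine as that of $f$. There are two possibilities.

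- Suppose $k_f\ne0$ at some typical design. Then (F), applied at every finer resolution, shows that $\mathcal S=\{f\in\mathcal O:k_f\neq0\}$ is open and dense.
- Suppose $k_f=0$ at all typical designs. Then $k_f=0$ on $\mathcal O$ by continuity.

At a typical design, $k_f\ne0$ means that the column for $\theta$ raises the rank by one. So the first possibility occurs exactly when $G'$ is a certificate, and then (R) holds.

If $G^*$ is not a certificate, then $P_{G^*}T_fe_0\in P_{G^*}T_fH^0$ on $\mathcal O$. On a residual set all OR-IVs lie in $G^*$, so none of them is relevant. This proves (ii), and all of (iii) except the existence of smooth designs in $\mathcal S$.

*Construction of a smooth design.* We work with the pair $(G',H^0)$ and its operators. Fix a large $N$. Extend a design $F$ at resolution $N$ to a multi-affine function $F(\mu_1,\dots,\mu_d)$, where $\mu_i$ is a probability vector on the cells of coordinate $i$. Let $F_B$ be the Hoeffding components of $F$, and put $F_\epsilon=\sum_B\epsilon^{|B|}F_B$.

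For $B$ disjoint from $C$, component $B$ of the slice $F_\epsilon(\mu_C,\cdot)$ equals $\epsilon^{|B|}(F_B+O(\epsilon))$, uniformly in $\mu_C$. Choose a minor of order $r^C(N)$ that is not identically zero as a polynomial in the slice. At $F_\epsilon(\mu_C,\cdot)$ it equals

$$
\epsilon^w\big(\Phi_C(F)+O(\epsilon)\big).
$$

Here $\Phi_C$ is its nonzero part of lowest weight $w$, when component $B$ is given weight $|B|$. Treat in the same way a minor of order $r_{G',H}(N)$ for the pair $(G',H)$.

Choose $F$ so that all these leading parts are nonzero, with $F_\emptyset$ close to the prescribed constant. Then fix a small $\epsilon$. Every slice $F_\epsilon(\mu_C,\cdot)$ now has rank $r^C(N)$. By compactness, its nonzero singular values are at least some $\gamma>0$. The step design $F_\epsilon$ is typical, and $k^0:=k_{F_\epsilon}\ne0$.

Let $\mu_i^0(v_i)$ be the point mass on the cell containing $v_i$. Let $\mu_i(\cdot)$ be a smooth map into the probability vectors that equals $\mu_i^0$ outside a finite union of dyadic intervals of total length at most $\delta$. Define the smooth design

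$$
f(v)=F_\epsilon(\mu_1(v_1),\dots,\mu_d(v_d)).
$$

It is uniformly within $O(\epsilon)$ of $F_\emptyset$. We show that $f\in\mathcal S$ when $\delta$ is small.

First replace the $\mu_i$ by step maps at a resolution $M$, still equal to $\mu_i^0$ off the exceptional intervals. Call the resulting design $g$. The bounds below are uniform in $M$ and in these maps.

Let $\Pi_i$ and $\Delta_C$ be as in Lemma 6. The indicator of the exceptional intervals, multiplied by $\Pi_i$, has norm $O(\sqrt\delta)$. Consequently, multiplication by $g$ commutes with each $\Pi_i$ up to $O(\sqrt\delta)$.

Let $W_C$ act on $L^2(v_C)\otimes(H^0)^C[N]$ by applying, at each $v_C$, the level-$C$ matrix of $F_\epsilon(\mu_C(v_C),\cdot)$. Its singular values lie in $\{0\}\cup[\gamma,\infty)$. It also commutes with the $\Pi_i$, $i\in C$, up to $O(\sqrt\delta)$. So the singular values of $\Delta_CW_C\Delta_C$ lie within $O(\sqrt\delta)$ of that set.

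Functions in the range of $\Delta_C$ are step functions at resolution $N$ in the coordinates outside $C$. On them, replacing $\mu_i$ by $\mu_i^0$ for $i\notin C$ costs $O(\sqrt\delta)$. Together with (A.1), this gives

$$
\Big\|T_g-\bigoplus_C\Delta_CW_C\Delta_C\Big\|=O(\sqrt\delta).
$$

For small $\delta$, therefore, $T_g$ has no singular value in $[\gamma/4,\gamma/2]$.

The same holds along the path $(1-t)\mu_i^0+t\mu_i$, $0\le t\le1$. So the number of singular values above $\gamma/2$ at resolution $M$ is constant along the path. At $t=0$ it is $r(M)$, the largest possible rank. The same reasoning applies at every finer resolution. Hence $g$ satisfies the hypothesis of Lemma 7 with constant $\gamma/2$. Taking $g$ uniformly close to $f$ gives $f\in\mathcal O$.

Suppose $k_f=0$. By Lemma 7, $P_{G'}T_f(e_0-h)=0$ for some $h\in H^0$ whose norm is bounded independently of $\delta$. Since $k^0$ is a bounded function,

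$$
\|k^0\|^2=\langle k^0,(F_\epsilon-f)(e_0-h)\rangle=O(\sqrt\delta).
$$

This is false for small $\delta$. Hence $f\in\mathcal S$. $\blacksquare$

**Proof of Theorem 1:** The preceding proof shows that either (R) holds or ORR-IVs exist only on a meagre set.

Apply Lemma 8 to the transposed pair. It gives a smallest closed $H^*\subseteq H$ that contains $\ker T_f$ on a residual set. This space is hierarchical, and $(G,H^*)$ has polynomial rank. Let $w_f$ be the projection of $e_0$ onto $H^*\cap\ker T_f$. Its $\theta$-coordinate is $\|w_f\|^2$.

By Lemma 7 and (F), as for $k_f$, there are two possibilities. If $w_f\ne0$ on an open dense set, (U) holds. Otherwise $w_f=0$ on an open dense set, and $\theta$ is identified on a residual set. So one of the three cases holds. They are mutually exclusive by Baire's theorem, because (2.2) implies identification.

In case (R), the statement about continuous designs follows from Theorem 2(iii). Conversely, let $\mathcal F_c$ be the set of designs satisfying (2.2) with constant $c$. It is closed under bounded almost everywhere convergence.

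Suppose the continuous designs with an ORR-IV are not meagre. Then some $\mathcal F_c$ contains a ball of continuous designs, centered at $f_0$, say. Mollifying $f-f_0$ shows that $\mathcal F_c$ contains the ball of the same radius in $\mathcal F$. This rules out (U) and (I). $\blacksquare$

**Proof of Theorem 3:** First let Assumption 1(i) hold. Let $\mathcal G_R$ be the space of instruments supported on the equations $R$. Let $\mathcal N_Q$ be the hierarchical space of $h\in H$ with $\ell h(v)=0$ for all $\ell\in\mathcal L_Q$. For hierarchical $H'\subseteq H$, let $q_Q^{H'}(N)$ be the codimension of $(\mathcal N_Q\cap H')[N]$ in $H'[N]$. Then $q_Q^H=q_Q$ and $q_Q^{H^0}=q_Q^0$.

*A rank formula.* We use Rado's theorem in its deficiency form (Rado, 1942; Perfect, 1969). For subspaces $W_1,\dots,W_m$ of a real vector space, the largest dimension of the span of vectors $w_i\in W_i$ is

$$
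\min_{I\subseteq\{1,\dots,m\}}\Big\{\dim\sum_{i\in I}W_i+m-|I|\Big\}.
$$

At resolution $N$, the rows of $T_f$ are indexed by pairs $(j,a)$, with $a$ a cell of $v_{S_j}$. They vary independently. Row $(j,a)$ ranges over the span of the functionals $h\mapsto\ell h(v)$ with $\ell\in\mathcal L_j$ and $v_{S_j}\in a$.

The function being minimized is submodular, so it has a largest minimizer. That minimizer is invariant under permutations of cells, and these act transitively on the rows of each equation. It is thus a union of whole equations. Hence

$$
r_{\mathcal G_R,H'}(N)=\min_{Q\subseteq R}\big\{q_Q^{H'}(N)+m_{R\setminus Q}(N)\big\}. \tag{A.4}
$$

Suppose the left side is eventually a polynomial. The product of its differences from the finitely many polynomials on the right vanishes for all large $N$. So one $Q$ attains the minimum for all large $N$.

At a typical design, the rows in $Q$ then have rank $q_Q^{H'}$, and the other rows are linearly independent modulo them. Therefore, at typical designs,

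$$
\text{the cokernel lies in }\mathcal G_Q\quad\text{and the kernel lies in }\mathcal N_Q. \tag{A.5}
$$

*Part (a).* Suppose $R$ satisfies the condition. By (A.4), $r_{\mathcal G_R,H}=q_R=q_R^0+1$ for large $N$. Removing one column lowers the rank by at most one, and $r_{\mathcal G_R,H^0}\le q_R^0$. So $r_{\mathcal G_R,H^0}=q_R^0$, and $\mathcal G_R$ is a certificate.

Conversely, suppose (R) holds. Dividing row $j$ of the design by a positive step function of $v_{S_j}$ is a homeomorphism of $\mathcal F$. It multiplies component $j$ of each OR-IV by that function. The core is therefore invariant under these multiplications. As it is hierarchical, $G^*=\mathcal G_R$ for some $R$.

Apply (A.5) to $(G^*,H^0)$. Lemma 8 forces $Q=R$, so $r_{G^*,H^0}=q_R^0$. Since $G^*$ is a certificate,

$$
q_R^0+1=r_{G^*,H}\le q_R\le q_R^0+1 .
$$

Thus $e_0'\in\mathcal L_R$ and $r_{G^*,H}=q_R$. By (A.4), the second equality is (4.1).

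*Part (b).* By (A.4), condition (4.2) says that the pair $(\mathcal G_{Q^c},\mathcal N_Q\cap H^0)$ has generic rank $m_{Q^c}$ for large $N$. In that case its operator is onto at typical designs, and hence on an open dense set.

If also $e_0'\notin\mathcal L_Q$, there is a constant $h\in\mathcal N_Q$ with $h_0=1$, and $T_fh\in\mathcal G_{Q^c}$. Subtracting a preimage in $\mathcal N_Q\cap H^0$ gives a kernel element whose $\theta$-coordinate is one. So (U) holds.

Conversely, suppose (U) holds, and apply (A.5) to $(G,H^*)$. Lemma 8, in transposed form, gives $H^*\subseteq\mathcal N_Q$. So the generic rank of this pair is $m_{Q^c}$.

At every large resolution, some typical design has a kernel element in $H^*$ with $h_0=1$. Hence $e_0'\notin\mathcal L_Q$. Moreover, $H^*\cap H^0$ has the same image as $H^*$ at that design. Since $H^*\cap H^0\subseteq\mathcal N_Q\cap H^0$, condition (4.2) follows. Part (c) follows from Theorem 1.

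*Assumption 1(ii).* Let $\mathcal L^+=\prod_j\mathcal L_j$, and let $\mathcal J$ be the set of $j$ with $0\notin\mathbb A_j$. If $|\mathcal J|\le1$, then $\mathcal L=\mathcal L^+$ and we are done. Otherwise choose $j_0\in\mathcal J$, taking the exceptional equation if it belongs to $\mathcal J$. Let $a_{j_0}$ be any element of $\mathbb A_{j_0}$.

For $j\in\mathcal J$, row $j$ of an $\mathcal L^+$-valued design is uniquely $c_ja_j+l_j$, with $c_j$ scalar and $l_j$ valued in $\mathbb A_j-a_j$. The design is $\mathcal L$-valued exactly when all the $c_j$ coincide.

Consider the open set where all $c_j$ are positive and bounded away from zero. For $j\in\mathcal J\setminus\{j_0\}$, replace row $j$ by $c_{j_0}a_j+\omega_jl_j$. Here $\omega_j$ is the ratio of the marginals of $c_{j_0}$ and $c_j$ on $v_{S_j}$. Call the result $\Psi f$.

Since $a_jh$ depends only on $v_{S_j}$, this operation multiplies row $j$ of $T_f$ by $\omega_j$. It thus preserves both identification and the existence of ORR-IVs.

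The map $f\mapsto(\Psi f,(c_j)_{j\ne j_0})$ is a homeomorphism onto a product, whose first factor is an open set of $\mathcal L$-valued designs. So the set of designs with an ORR-IV has an interior point in this open set for $\mathcal L$ exactly when it has one for $\mathcal L^+$. The same is true of the set where $\theta$ is unidentified. By Theorem 1, the two specifications are in the same case. $\blacksquare$

**Proof of Proposition 4:** Here $q=q^0+1$ and $\max_{k\ge1}N^{A_k}\le q^0\le\sum_{k\ge1}N^{A_k}$. The only candidate in (4.1) is $R=\{1\}$, which requires $q\le N^S$ for all large $N$. This holds exactly when every $A_k\subsetneq S$. The only candidate in (4.2) is $Q=\emptyset$, which requires $q^0\ge N^S$. This holds if some $A_k\supseteq S$. Otherwise it fails when $N_i\to\infty$ for $i\in S$, with the other coordinates fixed. $\blacksquare$

## B. Asymptotic Theory

**Proof of Theorem 5:** *(a)* Fix a fold and condition on the other one. Write $T=P_{G'}T_{f_n}$, $\kappa_n=\kappa(f_n)$ and $h=\hat\lambda-\lambda_n$. Let $c$ denote constants independent of $n$.

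By Theorem 2(iii), $\kappa(\cdot)$ is Lipschitz near $f$. So $\|\hat\kappa-\kappa_n\|\le ca_n$ with probability approaching one. The parameter $\lambda_n$ is feasible in Step 2 and satisfies $T\lambda_n=P_{G'}y_n$. Hence

$$
\|Th\|\le c(a_n+b_n+n^{-1}).
$$

Because $\langle\kappa_n,Th\rangle=h_0$, the conditional mean of $\hat\lambda_0+\hat g_i-\theta_n$ is

$$
h_0-\langle\hat\kappa,Th\rangle=-\langle\hat\kappa-\kappa_n,Th\rangle=o_p(n^{-1/2}).
$$

It remains to show that $\hat g_i-g_i\to0$ in conditional mean square. We have

$$
\hat g_i-g_i=(\hat\kappa-\kappa_n)'(Y-D\hat\lambda)-\kappa_n'Dh .
$$

The first term has $L^2$ norm at most $ca_n$.

For the second term, fix $L\in\mathcal L$ and a step function $u$ with $|u|\le1$. For small $t$,

$$
\langle\kappa(f_n+tuL),T_{f_n+tuL}h\rangle=h_0=\langle\kappa_n,Th\rangle .
$$

Subtract, divide by $t$, and let $t\to0$. The Lipschitz bound gives $|\int u\,\kappa_n'Lh|\le c|L|\,\|Th\|$. Taking the supremum over $u$ yields

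$$
\|\kappa_n'Lh\|_{L^1}\le c|L|\,\|Th\|.
$$

Expanding $D$ in a basis of $\mathcal L$ shows that $\kappa_n'Dh\to0$ in $L^1$. This term is dominated by $c|\kappa_n|$, and $\kappa_n\to\kappa(f)$ in $L^2$. So it also tends to zero in $L^2$. The conditional Chebyshev inequality now gives the expansion.

The functions $|\kappa_n|^2$ are uniformly integrable, and the residuals have bounded conditional fourth moments. Therefore the $g_i^2$ are uniformly integrable. This gives boundedness of $\sigma_n^2$, the Lindeberg condition, and a law of large numbers for $n^{-1}\sum g_i^2$. Consistency of $\hat\sigma^2$ follows from the mean-square convergence just proved.

*(b)* We use the standard two-point argument for zero information (Chamberlain, 1986). By Theorem 1, no ORR-IV exists at the designs in question. So (2.2) fails. For every $\epsilon>0$ there is then a smooth $h\in H$ with $h_0=1$ and $\|T_fh\|<\epsilon$.

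Fix $c>0$ and put $h_n=ch/\sqrt n$. Eventually $\|h_n\|_{C^s}\le\delta$. The Kullback–Leibler divergence between the samples under $\mathbb P_0$ and $\mathbb P_{h_n}$ is at most $c^2\epsilon^2/(2\inf p)$.

By Pinsker's inequality, under $\mathbb P_0$ the set $CS_n$ contains both $\theta$ and $\theta+c/\sqrt n$ with asymptotic probability at least $1-2\alpha-c\epsilon/(2\sqrt{\inf p})$. Let $\epsilon\to0$. $\blacksquare$

## References

Andrews, D. W. K. (2017). Examples of $L^2$-complete and boundedly-complete distributions. *Journal of Econometrics* 199, 213–220.

Argañaraz, F. (2025). Automatic debiased machine learning of structural parameters with general conditional moments. arXiv:2512.08423.

Argañaraz, F., and J. C. Escanciano (2024). Machine learning debiasing with conditional moment restrictions: An application to LATE. arXiv:2410.23785.

Bennett, A., N. Kallus, X. Mao, W. Newey, V. Syrgkanis, and M. Uehara (2022). Inference on strongly identified functionals of weakly identified functions. arXiv:2208.08291.

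Canay, I. A., A. Santos, and A. M. Shaikh (2013). On the testability of identification in some nonparametric models with endogeneity. *Econometrica* 81, 2535–2559.

Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. *Journal of Econometrics* 32, 189–218.

Chen, X., V. Chernozhukov, S. Lee, and W. K. Newey (2014). Local identification of nonparametric and semiparametric models. *Econometrica* 82, 785–809.

Chen, X., and A. Santos (2018). Overidentification in regular models. *Econometrica* 86, 1771–1817.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21, C1–C68.

Chernozhukov, V., J. C. Escanciano, H. Ichimura, W. K. Newey, and J. M. Robins (2022). Locally robust semiparametric estimation. *Econometrica* 90, 1501–1535.

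Dulmage, A. L., and N. S. Mendelsohn (1958). Coverings of bipartite graphs. *Canadian Journal of Mathematics* 10, 517–534.

Fisher, F. M. (1966). *The Identification Problem in Econometrics*. McGraw-Hill.

Graham, E., and A. Rotnitzky (2026). On local inference for functionals of ill-posed inverse problems. arXiv:2610.19350.

Koopmans, T. C., H. Rubin, and R. B. Leipnik (1950). Measuring the equation systems of dynamic economics. In *Statistical Inference in Dynamic Economic Models*. Wiley.

Perfect, H. (1969). A generalization of Rado's theorem on independent transversals. *Proceedings of the Cambridge Philosophical Society* 66, 513–515.

Rado, R. (1942). A theorem on independence relations. *Quarterly Journal of Mathematics* 13, 83–89.

Severini, T. A., and G. Tripathi (2012). Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. *Journal of Econometrics* 170, 491–498.

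Smucler, E., J. M. Robins, and A. Rotnitzky (2025). On the asymptotic validity of confidence sets for linear functionals of solutions to integral equations. arXiv:2502.16673.
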